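\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}

\title{On Dispersionless Lax Representations of Multi-Component
(2+1)-Dimensional Hydrodynamic-Type Systems\\ with a Constant Diagonal Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Systems $u_t=\Lambda u_y+B(u)u_x$ with any number of components and any constant
diagonal matrix $\Lambda$ are considered. Every nondegenerate dispersionless Lax
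pair of such a system is shown to live on a fixed rational curve and to be governed
by Pearson's equation. The pairs are found in a parametric form, with no assumption
on their singularities. The classification is complete apart from one case, in
which the dispersion curve contains a straight line.

\medskip\noindent
\emph{Key words:} hydrodynamic-type system; dispersionless Lax pair; Pearson equation.
\end{abstract}

\section{Introduction}

A quasilinear system in three independent variables,
\[
u_t=A(u)u_y+B(u)u_x,\qquad u=(u^1,\dots,u^n)^T,
\]
has a dispersionless Lax representation if it is equivalent to the compatibility
condition of two Hamilton--Jacobi equations
\begin{equation}\label{lax}
\psi_t=a(\mu,u),\qquad \psi_y=c(\mu,u),\qquad \mu=\psi_x .
\end{equation}
For $n=2$ this property was identified in \cite{FK} with integrability by
hydrodynamic reductions. For larger $n$, many examples come from algebraic curves
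\cite{Kr} and from hypergeometric integrals \cite{O,OS2,O2}. We study the class
\begin{equation}\label{sys}
u_t=\Lambda u_y+B(u)u_x,
\end{equation}
where $\Lambda$ is a constant diagonal matrix. Let $\lambda_1,\dots,\lambda_m$ be
its distinct eigenvalues, $n_1,\dots,n_m$ their multiplicities, and
$u_1,\dots,u_m$ the corresponding groups of fields. The dispersion curve of
\eqref{sys} is the zero set of the polynomial
\[
\Delta(X,Y)=\det(X-Y\Lambda-B).
\]
We assume that $m\ge2$, and call the pair \eqref{lax} \emph{nondegenerate} if
$1,a_\mu,c_\mu$ are linearly independent functions of $\mu$.

For $m=2$, a linear change of $y$ and $t$ separates the fields in \eqref{lax}:
\begin{equation}\label{sep}
\psi_{t_1}=h_1(\psi_x,w^1,\dots,w^M),\qquad
\psi_{t_2}=h_2(\psi_x,v^1,\dots,v^N).
\end{equation}
Pavlov and Popowicz \cite{PP} found the generic pair \eqref{sep} with $M=N=1$ in a
parametric form, and pointed to arbitrary $M$ and $N$ as a further problem. A
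single equation with one field was treated in \cite{OPS}, and Hamiltonian systems
\eqref{sys} with $n\le3$ were classified in \cite{FMS}. The most general
classification known to us is due to Odesskii and Sokolov \cite{OS}. It allows any
$n$, but it assumes that all eigenvalues of $\Lambda$ are simple and that every
field carries a movable singularity of the pair. Below both assumptions are removed.

The first result (Theorem~\ref{t1}) says that the global analytic structure of a
nondegenerate pair follows from the local equations. There is always a parameter
$z=z(\mu)$, independent of the fields, in which $a_\mu$ and $c_\mu$ are rational,
and $\rho=d\mu/dz$ satisfies Pearson's equation
\begin{equation}\label{pearson}
(\sigma\rho)_z=\tau\rho,\qquad \deg\sigma\le2,\quad \deg\tau\le1,
\end{equation}
where $\sigma(z)$ and $\tau(z)$ are polynomials. In particular, spectral curves of
positive genus do not occur in the class \eqref{sys}.

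The second result (Theorem~\ref{t2}) is an explicit list of pairs, which we call
regular and exceptional. It contains the pairs of \cite{PP,OS}, pairs with movable
and fixed singularities of any order, and pairs depending on arbitrary functions.

The third and main result (Theorem~\ref{t3}) is that this list is complete, with
one reservation. If $z=\mu$ and $n=\deg c_\mu+1$, we find the form of the pair, but
we do not list the admissible constraints on its parameters. In that case $\Delta$
has a linear factor. Thus the classification is complete for all $n$ and $\Lambda$
if the dispersion curve contains no line, and also if $a_\mu$ and $c_\mu$ are not
both rational in $\mu$. This covers \eqref{sep} for all $M$ and $N$.

Section~\ref{s2} constructs the spectral curve. Section~\ref{s3} presents the list,
and Section~\ref{s4} proves its completeness. Open questions are collected in
Section~\ref{s5}.

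\section{Spectral curve}\label{s2}

All functions are holomorphic for $\mu$ in a disc and $u$ in a polydisc. We shrink
these domains when necessary, so that ranks and multiplicities are constant. A
prime denotes $\partial/\partial\mu$.

The compatibility condition of \eqref{lax} is $a_y-c_t+a'c_x-c'a_x=0$, where the
derivatives in $x,y,t$ are taken at fixed $\mu$. It is equivalent to \eqref{sys} if
and only if the entries of the row $c_u=(c_{u^1},\dots,c_{u^n})$ are linearly
independent functions of $\mu$ and
\begin{equation}\label{row}
a_u=c_u\Lambda,\qquad c_u\,(a'-c'\Lambda-B)=0
\end{equation}
(cf.\ \cite[Lemma 1]{O}). As in \cite{OS}, the first equation gives
\begin{equation}\label{split}
c=\sum_\alpha h_\alpha(\mu,u_\alpha),\qquad
a=\sum_\alpha\lambda_\alpha h_\alpha(\mu,u_\alpha).
\end{equation}
Let $U_\alpha$ be the space of functions of $\mu$ spanned by the derivatives of
$h_\alpha$ with respect to the fields. Put
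\[
E=\sum_\beta U_\beta,\qquad V_\alpha=\sum_{\beta\ne\alpha}U_\beta,\qquad
\ell_\alpha=a'-\lambda_\alpha c'=\sum_\beta(\lambda_\beta-\lambda_\alpha)h_\beta' .
\]
Then \eqref{split} is a Lax pair of some system \eqref{sys} if and only if
\begin{equation}\label{main}
\dim U_\alpha=n_\alpha,\qquad E=\bigoplus_\alpha U_\alpha,\qquad
\ell_\alpha U_\alpha\subset E .
\end{equation}
Two observations will be used repeatedly. Neither $\ell_\alpha$ nor $V_\alpha$
depends on $u_\alpha$. The derivatives of $\ell_\alpha$ with respect to the fields
span $V_\alpha'=\{e':e\in V_\alpha\}$.

In this section and in Section~\ref{s4} the pair is nondegenerate, so no
$\ell_\alpha$ is constant in $\mu$.

\begin{lemma}\label{l1}
For any finite-dimensional spaces $U_\alpha$ of functions of $\mu$ such that
$\ell_\alpha U_\alpha\subset E$ for all $\alpha$, one has
$\C(\ell_\alpha)V_\alpha=\C(a',c')E$.
\end{lemma}

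\begin{proof}
Denote the left-hand side by $\cW_\alpha$, and let the row $e$ be a basis of
$U_\alpha$. For some matrix $C$ independent of $\mu$, the entries of
$e(\ell_\alpha-C)$ lie in $V_\alpha$. The matrix $\ell_\alpha-C$ is invertible over
$\C(\ell_\alpha)$, so $E\subset\cW_\alpha$. For $\beta\ne\alpha$ we have
$(\lambda_\alpha-\lambda_\beta)c'=\ell_\beta-\ell_\alpha$, whence
$c'U_\beta\subset\cW_\alpha$. Thus $\cW_\alpha$ is stable under the ring
$\C(\ell_\alpha)[c']$. Being finite-dimensional over $\C(\ell_\alpha)$, it is also
stable under the field of fractions $\C(a',c')$ of this ring.
\end{proof}

\begin{lemma}\label{l2}
The space $\cW=\C(a',c')E$ does not depend on $u$. The $\mu$-disc embeds,
independently of $u$, in a compact Riemann surface $\Gamma$ on which $a'$ and $c'$
are meromorphic, and
\[
\cW=\{\xi(\mu):\ \xi\text{ is a meromorphic vector field on }\Gamma\}.
\]
For every nonconstant meromorphic function $z$ on $\Gamma$, the function
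$\mu_{zz}/\mu_z$ is meromorphic on $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l1}, $\cW$ does not depend on $u_\alpha$, and this holds for each
$\alpha$. Let $K$ consist of the meromorphic functions $f$ on the disc with
$f\cW\subset\cW$. It is a finite extension of $\C(\ell_\alpha)$, hence the function
field of a compact Riemann surface $\Gamma$. It contains $a'$ and $c'$ for all $u$.

Vary $u_\alpha$ only, and let $e_j$ be a basis of the fixed space $V_\alpha$. The
proof of Lemma~\ref{l1} expresses $c'e_j$, and a basis of $U_\alpha$, as
combinations of the $e_j$. The coefficients are ratios of polynomials in
$\ell_\alpha$ that depend holomorphically on $u_\alpha$. Differentiating with
respect to $u_\alpha$, we get $U_\alpha'e_j\subset\cW$. Therefore $E'\subset K$. By
\eqref{split}, the same formulas show that all our functions depend
meromorphically on $u$.

Put $\rho=\mu_z$. If $e\in U_\alpha$, then
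$\ell_\alpha'e=(\ell_\alpha e)'-\ell_\alpha e'\in K$. Since $\rho\ell_\alpha'$ is a
nonzero element of $K$, we get $e\in\rho K$. Hence $\cW=\rho K$. Finally, for
$e=\rho\xi$ with $\xi\in K$,
\begin{equation}\label{div}
e'=\xi_z+\Theta\xi,\qquad \Theta=\mu_{zz}/\mu_z .
\end{equation}
Taking $0\ne e\in E$ gives $\Theta\in K$.
\end{proof}

From now on we identify $e=\xi(\mu)$ with the vector field $\xi$, and $\ord_pe$ is
the order of this vector field at $p\in\Gamma$. The order of a space is the least
order of its elements. For a divisor $N$, let $T(N)$ be the space of $e\in\cW$ with
$\ord_pe\ge-N(p)$ for all $p$.

Formula \eqref{div} holds in any local coordinate, and the pole orders and residues
of $\Theta$ do not depend on the coordinate. Let $\Sigma$ be the polar divisor of
$\Theta$. The residue theorem for $d\log e$ shows that the residues of $\Theta$ add
up to $2g-2$, where $g$ is the genus of $\Gamma$.

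Let $D$ be the polar divisor of $c'$. Each of its points is either fixed or
movable, that is, dependent on $u$. We may assume that the movable points avoid any
given finite set.

\begin{lemma}\label{l3}
The divisor $D$ is a sum of disjoint effective divisors $D_\alpha$ such that
$D-D_\alpha$ is the polar divisor of $\ell_\alpha$, and $D_\alpha$ depends only on
$u_\alpha$. For $e\in U_\alpha$,
\begin{equation}\label{est}
\ord_pe\ge\Sigma(p)-D_\alpha(p),
\end{equation}
unless $d\mu$ has at $p$ a zero of order $\nu\ge\max(1,D_\alpha(p))$ and
$\ord_pe=-\nu$. At a fixed point of $D_\alpha$ outside $\Sigma$, inequality
\eqref{est} is strict.
\end{lemma}

\begin{proof}
Let $p$ be a pole of $a'$ or $c'$, and choose $\alpha$ with
$\ord_pU_\alpha=\ord_pE$. By \eqref{main}, $\ell_\alpha$ is regular at $p$. Hence
$c'$ and all $\ell_\beta$, $\beta\ne\alpha$, have poles of the same order at $p$. We
assign $p$ to $D_\alpha$. The functions in $V_\alpha'$ are regular on $D_\alpha$,
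being derivatives of $\ell_\alpha$. So $D_\alpha$ does not move when $u_\alpha$ is
fixed.

For $e\in U_\alpha$, the function $e'$ is a derivative of $c'$ with respect to the
fields. By the above, its pole order at $p$ is at most $D_\alpha(p)$, or at most
$D_\alpha(p)+1$ if $p$ is a movable point of $D_\alpha$. Let $j=\ord_pe$ and apply
\eqref{div}. If $\Sigma(p)=0$ and $j<0$, then $e'$ has order $j-1$. If
$\Sigma(p)\ge2$, it has order $j-\Sigma(p)$. If $\Theta$ has a simple pole with
residue $\nu$, then $e'$ has order $j-1$ unless $j=-\nu$. The assertions follow.
\end{proof}

Call $p$ \emph{$\alpha$-resonant} if \eqref{est} fails for some $e\in U_\alpha$. We
fix a branch of $d\mu$ near such a point. The elements of $U_\alpha$ then become
holomorphic functions near $p$, and \eqref{est} holds exactly when $e(p)=0$. Put
\[
U^0_\alpha=U_\alpha\cap T(D_\alpha-\Sigma),
\]
and define $E^0$ and $V^0_\alpha$ accordingly.

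\begin{lemma}\label{l4}
If $p$ is $\beta$-resonant, then $\ell_\beta$ is regular at $p$ and all elements of
$V_\beta$ vanish at $p$. Moreover, $\ell_\alpha U_\alpha\subset U_\alpha+E^0$ and
$\ell_\alpha U^0_\alpha\subset E^0$ for all $\alpha$.
\end{lemma}

\begin{proof}
Let $\gamma\ne\beta$. If $p$ belonged to $D_\gamma$, then
$\ell_\beta U_\beta\subset E$ would contain an element of order $-\nu-D(p)$,
contrary to Lemma~\ref{l3}. So $\ell_\beta$ is regular at $p$.

Suppose that $p$ is also $\gamma$-resonant. Then $p\notin D$. Take a local
coordinate $\zeta$ with $d\mu=d\zeta^{\nu+1}$, and call an exponent bad if it is
not divisible by $\nu+1$. Bad exponents occur in the Taylor series of elements of
$E$, because the ratios of these elements generate $K$. Let $j$ be the least one
that occurs for some $u$. Write $\ell_\beta=(\ell_\beta e)/e$ with $e\in U_\beta$,
$e(p)\ne0$. This shows that $\ell_\beta$ has no bad exponent below $j$. The same
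holds for $\ell_\gamma$, hence for $c'$, and hence for its derivatives $E'$. But
then $E$ has no bad exponent below $j+\nu+1$, a contradiction.

Thus the functions in $U_\gamma$ are $O(\zeta^{\nu+1})$. Since $D(p)\le\nu$, those
in $\ell_\gamma U_\gamma$ vanish at $p$ as well, and so do those in
$\ell_\beta U^0_\beta$. An element of $E$ vanishes at $p$ if and only if its
$U_\beta$-component does. This gives both inclusions.
\end{proof}

\begin{theorem}\label{t1}
The curve $\Gamma$ is rational and $1\le\deg\Sigma\le3$. In a suitable coordinate
$z$ on $\Gamma$, the function $\rho=\mu_z$ satisfies \eqref{pearson}.
\end{theorem}

\begin{proof}
By Lemma~\ref{l4} and the first step in the proof of Lemma~\ref{l1}, we have
$U_\beta\subset\C(\ell_\beta)E^0$ for all $\beta$. Hence $\cW=\C(a',c')E^0$.
Applying Lemma~\ref{l1} to the spaces $U^0_\beta$, we get
\begin{equation}\label{span}
\cW=\C(\ell_\alpha)V^0_\alpha .
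\end{equation}
Let $\omega$ be a quadratic differential with poles bounded by $\Sigma$. For
$e\in V^0_\alpha$, the poles of the 1-form $e\omega$ are bounded by the polar
divisor of $\ell_\alpha$. Its trace under the map $\ell_\alpha:\Gamma\to\PP^1$
therefore has at most one simple pole, and so it vanishes. By \eqref{span}, the
trace vanishes on $\cW\omega$. If $\omega\ne0$, then $\cW\omega$ contains
$d\ell_\alpha$, whose trace is not zero. Thus $\omega=0$, which forces $g=0$ and
$\deg\Sigma\le3$. The residues of $\Theta$ add up to $-2$, so $\Sigma\ne0$.

Now let $S\ge\Sigma$ be any divisor of degree $3-k$, where $k\in\{0,1,2\}$. Choose
$z$ so that $\infty\in S$, and let $\sigma$ be the monic polynomial whose zeros form
the finite part of $S$. Then $\sigma\Theta$ is a polynomial, and
$\Theta=O(z^{S(\infty)-2})$ at infinity. So $\tau=\sigma_z+\sigma\Theta$ satisfies
\eqref{pearson}, with
\begin{equation}\label{deg}
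\deg\sigma\le2-k,\qquad \deg\tau\le1-k .
\end{equation}
For $k=2$ the last inequality means that $\tau=0$.
\end{proof}

\section{Dispersionless Lax representations}\label{s3}

Take $k\in\{0,1,2\}$, polynomials $\sigma\ne0$ and $\tau$ subject to \eqref{deg},
and a nonzero solution $\rho$ of \eqref{pearson}. Put $\mu=\int\rho\,dz$ and
$R=\sigma\rho$. Then
\begin{equation}\label{op}
(Rr)'=\sigma r_z+\tau r
\end{equation}
for any function $r(z)$. Define $G(z,w)$ by the quadrature
\begin{equation}\label{G}
G_w=\frac{R(z)}{R(w)(w-z)},\qquad
G'=\frac1{\rho(w)(z-w)}+(\sigma_2-\tau_1)\int\frac{dw}{R(w)},
\end{equation}
where $\sigma_2$ and $\tau_1$ are the coefficients of $z^2$ in $\sigma$ and of $z$
in $\tau$. These equations are compatible, because
\[
\frac{\sigma(z)-\sigma(w)-\sigma_z(w)(z-w)}{(z-w)^2}
-\frac{\tau(z)-\tau(w)}{z-w}=\sigma_2-\tau_1 .
\]
This is the function of \cite[Example 4]{OS}.

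For an effective divisor $D$, let $L_k(D)$ be the space of rational functions $r$
with $(r)+D+(k-1)\infty\ge0$. Its dimension is $\deg D+k$.

Let $D=F+\sum m_iw^i$. Here $F$ is a fixed effective divisor supported at $\infty$
and at the zeros of $\sigma$, the $w^i$ are distinct variable points elsewhere, and
$m_i\ge1$. A \emph{block} with divisor $D$ is a function
\begin{equation}\label{block}
h=f(z)+\sum_i\epsilon_iG(z,w^i)+R(z)r(z),\qquad
r\in L_k\Big(D-\sum_i w^i\Big).
\end{equation}
The $\epsilon_i$ are constants, and $f$ is a fixed function such that $f'$ is
rational with poles bounded by $F$. We require $h'$ to have a pole of order exactly
$m_i$ at $w^i$. The \emph{parameters} of the block are the $w^i$ and the
coefficients of $r$. By \eqref{op} and \eqref{G}, the function $h'$ is rational with
poles bounded by $D$. The derivatives of $h$ with respect to its $\deg D+k$
parameters form a basis of $RL_k(D)$.

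We substitute into \eqref{split} blocks $h_\alpha$ with pairwise disjoint divisors
$D_\alpha$, and write $D=\sum D_\alpha$.

\medskip\noindent
\textbf{Regular pairs.} Restrict the parameters of each block to a submanifold,
with coordinates $u_\alpha$, in such a way that
\begin{equation}\label{reg}
U_1\oplus\dots\oplus U_m=RL_k(D).
\end{equation}
For $k=0$ nothing is restricted, and \eqref{reg} is the expansion in partial
fractions. For $k>0$ the submanifolds are arbitrary, subject to $n=\deg D+k$ and to
the open condition that the sum be direct.

\medskip\noindent
\textbf{Exceptional pairs.} Let $k=1$, and take one of the following sets of data.
\[
\begin{array}{c|c|c|c|c|c}
 &\sigma&\tau&\mu&Z&\theta(r)\\ \hline
\mathrm{I}&z&0&\log z&0+\infty&r(0)-r(\infty)\\
\mathrm{II}&1&0&z&2\infty&\lim_{z\to\infty}z\,(r(z)-r(\infty))\\
\mathrm{III}&z&1&z&2\infty&\lim_{z\to\infty}z\,(r(z)-r(\infty))
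\end{array}
\]
Here $\mu$ is given up to an affine change. We say that $r$ is \emph{constant on}
a divisor $Z$ if $r$ minus a constant vanishes on $Z$, counting multiplicities. In
the table this means that $r$ is regular on $Z$ and $\theta(r)=0$. In all three
cases \eqref{op} shows that
\begin{equation}\label{const}
(Rr)'\ \text{ is constant on $Z$ whenever $r$ is regular on $Z$.}
\end{equation}
Assume that one of the following holds:
\begin{itemize}
\item[(i)] $Z$ is disjoint from $D$, and $a'$, $c'$ are constant on $Z$;
\item[(ii)] for one index $\alpha$, the polar divisor of $h_\alpha'$ is exactly
$D_\alpha$, $Z\le D_\alpha$, and $\ell_\alpha$ is constant on $Z$.
\end{itemize}
By \eqref{const}, constancy on $Z$ restricts only the fixed data $f$, $\epsilon_i$
of the blocks. Choose a constant $\kappa$ and put
$\phi(r)=r(\infty)+\kappa\theta(r)$. Restrict each block to an integral
hypersurface of the Pfaffian equation
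\begin{equation}\label{pf}
\phi\Big(\frac{dh_\beta}{R}\Big)=0,\qquad\text{replaced by}\quad
\phi\Big(\frac{dh_\alpha}{Rh_\alpha'}\Big)=0\quad
\text{for the index $\alpha$ in (ii)}.
\end{equation}
Here $d$ is the differential with respect to the parameters.

\begin{theorem}\label{t2}
Equations \eqref{pf} are completely integrable. Every regular or exceptional pair
is a Lax pair of a system \eqref{sys}.
\end{theorem}

\begin{proof}
The poles of $\ell_\beta$ are bounded by $D-D_\beta$, so
$\ell_\beta U_\beta\subset RL_k(D)$. For a regular pair this is \eqref{main}.

Consider an exceptional pair. The forms in \eqref{pf} are nonzero, since
$\phi(1)=1$ and $1,h_\beta'\in L_1(D_\beta)$. The first form is closed. For the
second one, write $\partial_ih_\alpha=Rr_ih_\alpha'$. Equality of mixed derivatives
gives
\[
\partial_jr_i-\partial_ir_j=r_j(Rr_i)'-r_i(Rr_j)'.
\]
By \eqref{const}, the value of $\phi$ on the right-hand side is a combination of
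$\phi(r_i)$ and $\phi(r_j)$. This is the Frobenius condition. Thus
$\dim U_\beta=\deg D_\beta$.

If $\sum e_\beta=0$ with $e_\beta\in U_\beta$, then each $e_\beta/R$ has no poles
and is constant. By \eqref{pf}, all these constants except at most one are zero,
hence all are zero. So the sum is direct and $E$ is a hyperplane in $RL_1(D)$.

In case (i) this hyperplane is $\phi(e/R)=0$. It contains $\ell_\beta U_\beta$,
because $\ell_\beta$ is constant on $Z$. In case (ii) it is
$\phi\big(e/(Rh_\alpha')\big)=0$, since $1/h_\alpha'$ vanishes on $Z$. It contains
all the $\ell_\beta U_\beta$, because $\ell_\alpha$ and $\ell_\beta/h_\alpha'$,
$\beta\ne\alpha$, are constant on $Z$.
\end{proof}

\begin{remark}
Let $f=0$ and let all poles be simple and movable. The regular pairs with $k=0$ are
\[
c=\sum_i\epsilon_iG(z,w^i),\qquad a=\sum_i\lambda_{(i)}\epsilon_iG(z,w^i),
\]
where $\lambda_{(i)}$ is the eigenvalue attached to $w^i$. In the exceptional pairs
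$G$ is replaced by
\[
\log(z-w)-\kappa\log w,\qquad \log(z-w)+\kappa w,\qquad
\log(1-z/w)+\kappa z\log w,
\]
respectively, and $\sum\epsilon_i=\sum\lambda_{(i)}\epsilon_i=0$. For simple
eigenvalues these are, up to changes of variables, the four families of \cite{OS}.
The family of \cite{PP} is the regular one with $n=2$, $\sigma=z(1-z)$ and
$\rho=z^{-k_1}(1-z)^{-k_3}$.
\end{remark}

\begin{remark}
The following two pairs \eqref{sep} lie outside the class treated in \cite{OS}. The
pair
\[
h_1=\tfrac13(\mu-\kappa w^1)^3+w^1\mu+w^2,\qquad
h_2=\frac{v^2}{\mu-v^1}-\kappa v^2
\]
is exceptional, of type II(ii). The pair
\[
h_1=\log(\mu-w)+\varphi(w),\qquad h_2=\log(\mu-v^1)+v^2,
\]
with an arbitrary function $\varphi$, is regular with $k=1$.
\end{remark}

\section{Classification}\label{s4}

We return to an arbitrary nondegenerate pair and to the notation of
Section~\ref{s2}. Put $d_\alpha=\deg D_\alpha$ and $d=\deg D$. Define a divisor
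$S\ge\Sigma$ and an integer $k\le2$ by
\[
S(p)=D(p)+\ord_pE^0,\qquad k=3-\deg S .
\]
By Lemma~\ref{l3}, the fixed points of $D$ lie in $S$. By Lemma~\ref{l4},
\[
U^0_\alpha\subset T(D_\alpha-S),\qquad
V^0_\alpha\subset\widehat V_\alpha:=T(D-D_\alpha-S).
\]

\begin{lemma}\label{l5}
The divisor $S$ does not depend on $u$. One has $\dim U^0_\alpha\ge d_\alpha$ and
$d\le\dim E^0\le d+k$. The polynomial $\Delta$ has a factor of degree $d$.
\end{lemma}

\begin{proof}
If $U^0_\alpha\ne0$, then a point of $S$ either lies in $D_\alpha$ or is a common
zero of $U^0_\alpha$. In both cases it depends only on $u_\alpha$. By \eqref{span}
there are at least two such $\alpha$, so $S$ is fixed.

Let $\Delta_0$ be the irreducible polynomial with $\Delta_0(a',c')=0$, and let
$s=[K:\C(a',c')]$. The entries of $c_u$ span the $s$-dimensional space $\cW$ over
$\C(a',c')$. By \eqref{row}, the matrix $a'-c'\Lambda-B$ has corank at least $s$, so
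$\Delta_0^s$ divides $\Delta$. The map
\[
\pi=(1:a':c'):\Gamma\to\PP^2
\]
pulls the line at infinity back to $D$, and sends $D_\alpha$ to the point
$P_\alpha=(0:\lambda_\alpha:1)$. Hence the leading form of $\Delta_0^s$ is
proportional to $\prod(X-\lambda_\alpha Y)^{d_\alpha}$. That of $\Delta$ is
$\prod(X-\lambda_\alpha Y)^{n_\alpha}$, so $n_\alpha\ge d_\alpha$. By
Lemma~\ref{l4} and \eqref{span}, the same argument applies to the spaces
$U^0_\alpha$. Finally, $E^0\subset T(D-S)$, and this space has dimension $d+k$.
\end{proof}

In particular $k\ge0$. Choose $z$, $\sigma$, $\tau$ for the divisor $S$ as in the
proof of Theorem~\ref{t1}. The function $R$ corresponds to the vector field
$b=\sigma\partial_z$, whose divisor is $S+(k-1)\infty$. Therefore
\[
T(N-S)=RL_k(N)
\]
for every effective divisor $N$.

\begin{lemma}\label{l6}
Suppose that $U_\alpha\subset RL_k(\widetilde D_\alpha)$ for all $\alpha$, where
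$\widetilde D_\alpha-D_\alpha$ is a fixed effective divisor supported on $S$. Then
each $h_\alpha$ in \eqref{split} can be taken to be a block with divisor
$\widetilde D_\alpha$, restricted to a submanifold of dimension $n_\alpha$.
\end{lemma}

\begin{proof}
At one point $u$, write $c'=\sum g_\alpha$, where $g_\alpha$ has polar divisor
$D_\alpha$. Then $a'-\sum\lambda_\alpha g_\alpha$ has no poles, and it becomes zero
after we adjust the constant terms of $g_1$ and $g_2$. So we may assume that
$h_\alpha'=g_\alpha$ at this point. Since $U_\alpha'$ has poles only on $D_\alpha$,
the polar divisor of $h_\alpha'$ is $D_\alpha$ at nearby points as well.

Write $\widetilde D_\alpha=F+\sum m_iw^i$, where the $w^i$ are the points outside
$S$. The derivatives of the form $h_\alpha'\,d\mu$ with respect to the fields are
differentials of functions meromorphic near $w^i$. Hence its residue $\epsilon_i$
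at $w^i$ is constant. We can therefore find a rational function $r$, vanishing at
infinity and with poles bounded by $\sum(m_i-1)w^i$, such that
\[
\hat h=h_\alpha-\sum_i\epsilon_iG(z,w^i)-Rr
\]
has $\hat h'$ regular at all $w^i$. The poles of $\hat h'$ are then bounded by $F$.
The derivatives of $\hat h$ with respect to the fields lie in
$RL_k(\widetilde D_\alpha)$ and are regular at the $w^i$. So they lie in the fixed
space $RL_k(F)$, and $\hat h$ is a fixed function plus an element of this space.
This is \eqref{block}. The map from $u_\alpha$ to the parameters is an immersion,
because $\dim U_\alpha=n_\alpha$.
\end{proof}

\begin{lemma}\label{l7}
If there are no resonant points, $n=d$ and $k>0$, then the pair is exceptional.
\end{lemma}

\begin{proof}
After a shift of $z$ we have $\sigma=1$ or $\sigma=z$, and $\tau$ is a constant.
Let $\cL$ be the sheaf of vector fields vanishing on $S$. Its Euler characteristic
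is $k$. By a \emph{point functional} we mean a finite linear combination of Taylor
coefficients of sections of $\cL$ at points of $\Gamma$.

\emph{Step 1: the constraints are fixed point functionals.} We use the classical
description of a determinantal curve by a cokernel (see \cite{B}). Let $\cF$ be the
cokernel of the homogenized matrix $X-Y\Lambda-B:\cO(-1)^n\to\cO^n$ on $\PP^2$.
This resolution shows that $\chi(\cF(j))=n(j+1)$ and that $\cF$ has no nonzero
subsheaf with finite support. By \eqref{row}, the row $c_u$ defines a map
$\cF\to\pi_*\cL(D)$, which is generically onto. The Hilbert polynomials of the two
sheaves have the same leading coefficient $n=d$, so the map is injective. Hence
$\cG=\cF(-1)$ is a subsheaf of $\pi_*\cL$ of colength $k$. Its stalk at $P$ is
$\cO_PE$ if $P$ is finite, and $(c')^{-1}\cO_PE$ if $P$ is one of the $P_\beta$. The
annihilators of the stalks span a $k$-dimensional space $\Phi$ of point
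functionals.

By Lemma~\ref{l5}, $\dim V_\alpha=d-d_\alpha=\deg\ell_\alpha$. So a basis of
$V_\alpha$ is a basis of $\cW$ over $\C(\ell_\alpha)$. Thus
$V_\alpha\otimes\cO_{\PP^1}(-1)$ is a subsheaf of full rank in
$(\ell_\alpha)_*\cL$. Its Euler characteristic is zero, so its colength is also
$k$. It defines a $k$-dimensional space $\Phi_\alpha$ of point functionals, which
does not depend on $u_\alpha$.

We claim that $\Phi\subset\Phi_\alpha$. At a finite point,
$\cG_P\supset\C[\ell_\alpha]V_\alpha$. At $P_\beta$, $\beta\ne\alpha$, the function
$\ell_\alpha/c'$ is a unit, so
$\cG_P\supset\ell_\alpha^{-1}\C[\ell_\alpha^{-1}]V_\alpha$. At $P_\alpha$ we have
$U_\beta\subset\ell_\beta^{-1}E\subset\cG_P$ for $\beta\ne\alpha$. This stalk is
stable under $\ell_\alpha$, because $\ell_\alpha U_\alpha\subset E$,
$\ell_\alpha U_\beta\subset(\ell_\alpha/\ell_\beta)E$ and
$\ell_\alpha/\ell_\beta\in\cO_P$. So it contains $\C[\ell_\alpha]V_\alpha$, and the
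claim follows.

By dimension, $\Phi=\Phi_\alpha$ for all $\alpha$. Hence $\Phi$ does not depend on
$u$. It annihilates no nonzero element of $T(-S)$, since $\cO_{\PP^1}(-1)$ has no
sections. By the definition of $S$, it does not contain the evaluation at a point.

\emph{Step 2: a ring of multipliers.} Let $Z_0$ be the finite set supporting
$\Phi$. Let $\cA$ be the ring of germs of holomorphic functions at $Z_0$ such that
multiplication by them preserves $\Phi$. This ring is independent of $u$, and it is
defined by finitely many linear conditions on Taylor coefficients.

Some $\ell_\alpha$ is regular on $Z_0$. Indeed, for $k=1$ the set $\pi(Z_0)$ is one
point, and for $k=2$ the only possible fixed pole is $\infty$. For every such
$\alpha$ we have $\ell_\alpha\in\cA$ and $\Phi(V_\alpha)=0$, and hence
$\widehat V_\alpha=V_\alpha\oplus T(-S)$. We claim that
\begin{equation}\label{iter}
b^j(\ell_\alpha)\in\cA,\qquad b^j(\widehat V_\alpha')\subset\cA,\qquad
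j=0,1,2,\dots
\end{equation}
Suppose that the first inclusion holds up to $j$. Differentiation with respect to
the fields gives $b^j(V_\alpha')\subset\cA$. By \eqref{op}, $T(-S)'$ consists of
constants, so the second inclusion holds for $j$. Now
$R\ell_\alpha\in\widehat V_\alpha$ and
$(R\ell_\alpha)'=b(\ell_\alpha)+\tau\ell_\alpha$, so the first inclusion holds for
$j+1$.

\emph{Step 3: $Z_0$ lies in $S$.} Suppose that $p\in Z_0\setminus S$. The ring
$\cA$ does not contain all germs at $p$, extended by zero to the rest of $Z_0$.
Otherwise $\Phi$ would contain the evaluation at $p$. Hence either all elements of
$\cA$ have a critical point at $p$, or they all take equal values at $p$ and at
some other point $q\in Z_0$.

In the first case, and in the second case with $q\in S$, \eqref{iter} gives
$b^j(\ell_\alpha)(p)=0$ for all $j\ge1$. Then $\ell_\alpha$ is constant, which is
false. So $q\notin S$. By \eqref{iter}, $\ell_\alpha$ and all functions in
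$\widehat V_\alpha'$ are invariant under the element of the flow of $b$ that takes
$p$ to $q$. A nonconstant rational function is not periodic, so this element is a
nontrivial dilation, $\sigma=z$ and $k=1$.

The fixed point $p\notin S$ is not a pole, so $\pi(Z_0)$ is a finite point and
\eqref{iter} holds for every $\alpha$. Thus $zr_z+\tau r$ is invariant for all
$r\in L_1(D)$. If $D$ contains a point $w\ne0,\infty$, this fails for $r=1/(z-w)$.
Otherwise $D\ge0+\infty$, since at least two of the $D_\alpha$ are nonzero. Then it
fails for $r=z$ or for $r=1/z$.

\emph{Step 4: $k=1$.} If $k=2$, then $Z_0=\{\infty\}$ and $\rho$ is constant. The
ring $\cA$ is not the ring of all germs, so it contains no local coordinate. Hence
$\deg\ell_\alpha\ge2$ and $\dim\widehat V_\alpha\ge4$. So $\widehat V_\alpha$
contains functions with leading terms $z^{-1}$ and $z^{-2}$. By \eqref{iter}, $\cA$
contains germs of orders 2 and 3, and therefore all germs $O(z^{-2})$. The common
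kernel of $\Phi$ is an $\cA$-module that contains a local generator of $\cL$. Its
codimension is thus at most one, a contradiction.

\emph{Step 5: the three types.} Now $\Phi$ is spanned by one functional $\phi$. We
trivialize $\cL$ by $b$, so that $\phi$ acts on functions. Let $Z$ be the least
divisor such that $\phi$ factors through $\cO_Z$. Then $\deg Z\ge2$, and $\cA$
consists of the germs constant on $Z$. In particular $\deg\ell_\alpha\ge\deg Z$, so
$L_1(D-D_\alpha)$ maps onto $\cO_Z$. By \eqref{op} and \eqref{iter}, the operator
$\sigma\partial_z+\tau$ vanishes on $\cO_Z/\C$.

If $\sigma=1$, this gives $\tau=0$ and $Z=2\infty$, which is type II. If $\sigma=z$
and $Z=i\cdot0+j\cdot\infty$, the eigenvalues of the operator are $\tau+l$ for
$0<l<i$, $\tau-l$ for $0<l<j$, and $\tau$ if $ij\ne0$. They are distinct, so there
is only one of them. We obtain type I or, after the change $z\to1/z$ if necessary,
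type III. Since $\phi(1)\ne0$, we can normalize
$\phi(r)=r(\infty)+\kappa\theta(r)$.

If $\pi(Z_0)$ is a finite point, then $a',c'\in\cA$ and $\phi(E/R)=0$. If
$\pi(Z_0)=P_\alpha$, then $\ell_\alpha,1/c'\in\cA$ and
$\phi(V_\alpha/R)=\phi\big(E/(Rc')\big)=0$. By Lemma~\ref{l6} the $h_\beta$ are
restricted blocks, and in the second case $c'/h_\alpha'=1$ on $Z$. So we have
conditions (i) or (ii), together with \eqref{pf}. Since $n_\beta=d_\beta$, the
submanifolds are integral hypersurfaces.
\end{proof}

\begin{lemma}\label{l8}
If there are resonant points, then the pair is regular.
\end{lemma}

\begin{proof}
One residue of $\Theta$ is positive, so $\Sigma$ has at least two distinct points
and $k\le1$. For an $\alpha$-resonant point $p$, the map $e\mapsto e(p)$ defines a
closed 1-form in $u_\alpha$. Hence the spaces $U^0_\alpha$ are tangent to
foliations. Restrict the pair to a product of leaves, and omit the groups that have
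no fields left. By \eqref{span}, we get a pair with the same $\Gamma$ and $S$ and
without resonant points. It does not fall under Lemma~\ref{l7}, because $d\mu$ has
no zeros in types I--III. Therefore $\dim E^0=d+k$, that is, $E^0=T(D-S)$.

By Lemma~\ref{l4}, multiplication by $\ell_\alpha$ induces an operator on
$U_\alpha/U^0_\alpha$. The evaluations at the $\alpha$-resonant points span the dual
space and are eigenvectors of the dual operator. So the operator is diagonalizable.
Let $e\in U_\alpha$ represent an eigenvector: $(\ell_\alpha-\ell_*)e\in E^0$ for a
constant $\ell_*$. Let $N$ be the least effective divisor with $e\in T(D+N-S)$. It
is supported on $S$, and $\ell_\alpha-\ell_*$ vanishes on it. It contains an
$\alpha$-resonant point $p$ with multiplicity $\nu-D(p)+S(p)$. We claim that $N=p$.

Otherwise $\ell_\alpha$ is constant on $p+q$, where either $q=p$, or $q$ is another
point of $S$ and $S(p)=1$. There are finitely many such divisors, so we may assume
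that this holds for all $u$. Then $\deg\ell_\alpha\ge2$, and all functions in
$V_\alpha'$ are constant on $p+q$.

The last property fails for $\widehat V_\alpha$, which has dimension at least two.
If $q=p$, take an element of order 2 at $p$; it exists since $S(p)\le2$. If
$q\ne p$, take an element of order 1 at $p$ and of order greater than $S(q)$ at $q$.
In both cases \eqref{div} shows that its derivative is not constant on $p+q$.

By Lemma~\ref{l5}, the codimension of $V^0_\alpha$ in $\widehat V_\alpha$ is at most
$k$. So $k=1$, and $V^0_\alpha$ consists of all elements of $\widehat V_\alpha$ whose
derivative is constant on $p+q$. In particular $R\in V^0_\alpha$. But now
$\dim U^0_\alpha=d_\alpha+1$, so $U^0_\alpha=T(D_\alpha-S)$ also contains $R$. This
contradicts \eqref{main} and proves the claim.

Thus $D(p)=\nu$ and $p\in D_\alpha$. Since $(\ell_\alpha-\ell_*)e\in E^0$, we have
$e\in T(D_\alpha+p-S)$. The eigenvectors span $U_\alpha/U^0_\alpha$, so every
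$\alpha$-resonant point arises in this way. Let $\widetilde D_\alpha$ be $D_\alpha$
plus the sum of these points. The divisors $\widetilde D_\alpha$ are disjoint,
$U_\alpha\subset RL_k(\widetilde D_\alpha)$ and
$E=RL_k(\sum\widetilde D_\alpha)$. It remains to apply Lemma~\ref{l6}.
\end{proof}

\begin{theorem}\label{t3}
Let \eqref{lax} be a nondegenerate Lax pair of a system \eqref{sys}. Near a generic
point, and up to changes of variables $u_\alpha\to\tilde u_\alpha(u_\alpha)$, one of
the following holds:
\begin{itemize}
\item[\rm(a)] the pair is regular;
\item[\rm(b)] the pair is exceptional;
\item[\rm(c)] $z=\mu$, $n=d+1$, and the $h_\alpha$ are restrictions of blocks with
$k=2$ and disjoint divisors.
\end{itemize}
In case {\rm(c)} the dispersion curve contains a line. If $\Delta$ is irreducible,
then the pair is either regular with $k=0$ or exceptional.
\end{theorem}

\begin{proof}
By Lemma~\ref{l8} we may assume that there are no resonant points. Then
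Lemma~\ref{l6} applies with $\widetilde D_\alpha=D_\alpha$, and $d\le n\le d+k$ by
Lemma~\ref{l5}. If $n=d+k$, then \eqref{reg} holds. If $n=d<d+k$, then
Lemma~\ref{l7} applies. The only other possibility is $k=2$, $n=d+1$. Then $\rho$ is
constant, and by Lemma~\ref{l5} the polynomial $\Delta$ has a factor of degree
$n-1$.

If $\Delta$ is irreducible, then $n=d$ by Lemma~\ref{l5}. This excludes (c), and
also the regular pairs with $k>0$ obtained above.
\end{proof}

If $\deg\Sigma\le2$, then $\mu$ is one of the functions $z^s$, $\log z$, $e^z$, up
to an affine change of $\mu$ and a M\"obius change of $z$. In all other cases $k=0$
and the pair is regular. For \eqref{sep} this gives the following statement.

\begin{corollary}
In a nondegenerate pair \eqref{sep} of a system \eqref{sys}, the first equation
alone determines $\Gamma$ and $\Sigma$. If $\deg\Sigma=3$, then $h_1$ is a block
with $k=0$. The functions $h_2$ that form a nondegenerate pair with it, for all $N$,
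are the blocks with the same $\rho$ whose divisors are disjoint from that of $h_1$
and for which $1,h_1',h_2'$ are linearly independent.
\end{corollary}

\begin{proof}
By Lemma~\ref{l1}, $\cW=\C(h_1')U_1$. The rest follows from Theorems~\ref{t2}
and~\ref{t3}.
\end{proof}

\section{Conclusion}\label{s5}

The Schwarz--Christoffel parametrization found in \cite{PP} for two components,
together with its confluent forms, governs the whole class \eqref{sys}. No new
function $\mu(z)$ appears when the number of fields grows, when eigenvalues of
$\Lambda$ coincide, or when the singularities of the pair do not move.

Case (c) of Theorem~\ref{t3} does occur. An example is
\[
h_1=w^1\mu^2+w^2,\qquad h_2=\log\frac{\mu-v^1}{\mu-v^2}.
\]
We have not determined all submanifolds that are admissible in this case. Constant
matrices $\Lambda$ with Jordan blocks are not covered either, since the splitting
\eqref{split} fails for them. It also remains to construct the hydrodynamic chains
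associated with the pairs of Section~\ref{s3}, a question raised in \cite{PP}.

\end{document}
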